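\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\newtheorem{prob}[thm]{Problem}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\DNo}{(DN_{o})}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Vanishing of analytic cohomology in Fr\'echet spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the separable complex Fr\'echet spaces $E$ with the bounded approximation
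property on which every first Cousin problem with values in a Banach space is solvable.
They are the spaces with an operator version $\DNo$ of Vogt's property $(DN)$.
In such a space the higher cohomology of the sheaves of Banach-valued holomorphic functions
vanishes on every open set that has a continuous plurisubharmonic function tending to
infinity at its boundary. If $E$ is tame, it vanishes on every pseudoconvex open set.
This extends vanishing theorems of Lempert and Patyi beyond Banach spaces.
We also show that the known necessary condition $(DN)$ is not sufficient,
even for scalar functions on a Schwartz space.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to decide in which Fr\'echet spaces Cartan's Theorem B holds
for the sheaves $\OO^{Z}$ of holomorphic functions with values in Banach spaces $Z$.
We do so for all separable Fr\'echet spaces $E$ with the bounded approximation property.
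It turns out that a single linear topological invariant of $E$ governs both the first
Cousin problem on $E$ and the vanishing of all higher cohomology groups on a large class
of pseudoconvex open sets.

On a pseudoconvex open subset $\Omega$ of $\C^{d}$ one has $H^{q}(\Omega,\OO^{Z})=0$ for
$q\geq1$ by the theorems of Oka and Cartan and their vector-valued versions
\cite{Bishop,Bungart}. In infinite dimensions, the work of Raboin \cite{Raboin} and of
Colombeau and Perrot \cite{CP} led to the solution of the $\overline{\partial}$-equation for
$(0,1)$-forms in duals of nuclear Fr\'echet spaces. Lempert \cite{L3} proved that
$H^{q}(\Omega,\OO)=0$ for pseudoconvex open sets in Banach spaces with an unconditional
basis. He then introduced plurisubharmonic domination \cite{Ldom} and used it to treat
vector bundles \cite{Lvan} and, with Patyi, cohesive sheaves \cite{LP}. Patyi
\cite{Pbun,Phol,Ppsh} extended these results to all separable Banach spaces with the
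bounded approximation property.

Spaces of smooth functions and manifolds of smooth maps, such as the loop spaces of
\cite{L1}, are not covered by this theory, and for Fr\'echet spaces there are
obstructions. Dineen \cite{Dineen} showed that the first Cousin problem is not solvable
in the absence of a continuous norm. Meise and Vogt \cite{MV83} showed that solvability
of the $\overline{\partial}$-equation on a nuclear Fr\'echet space forces the property $(DN)$.
This leaves the problem of which Fr\'echet spaces do satisfy Theorem B, and in particular
whether $(DN)$ suffices. We know of no published vanishing theorem for the sheaf of all
holomorphic functions on a non-normable Fr\'echet space. The difficulty is that a cocycle
is locally continuous for one of the seminorms of $E$, but no single seminorm works
everywhere. So the problem does not descend to a Banach space.

Let $\iota_{n}\colon E\to E_{n}$ be the canonical maps into the local Banach spaces of $E$.
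We say that $E$ has $\DNo$ if there is $p$ such that for every $n$ there are $k$ and $C$
with the following property: for each $r\geq1$ some linear map $S\colon E\to E_{n}$
satisfies
\[
\|Sx\|_{n}\leq Cr\|x\|_{p}\quad\text{and}\quad
\|\iota_{n}x-Sx\|_{n}\leq\frac{C}{r}\|x\|_{k},\quad x\in E.
\]
For separable $E$ with the bounded approximation property we prove that $\DNo$ is
equivalent to $H^{1}(E,\OO^{Z})=0$ for all $Z$. It is also equivalent to
$H^{q}(\Omega,\OO^{Z})=0$ for all $Z$, all $q\geq1$ and all open sets $\Omega$ which have a
continuous plurisubharmonic function tending to infinity at the boundary
(see Theorem \ref{thm:main}). All convex open sets are of this kind. For tame spaces, such as
$\mathcal{C}^{\infty}(M,X)$ with a compact manifold $M$ and a Banach space $X$, so are all
pseudoconvex open sets (see Corollary \ref{cor:tame}). For Fr\'echet--Hilbert spaces and
K\"othe echelon spaces $\DNo$ coincides with $(DN)$. In general it does not, and we
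construct a Fr\'echet--Schwartz space with $(DN)$ and a finite-dimensional decomposition
for which $H^{1}(E,\OO)\neq0$ (see Theorem \ref{thm:counter}).

Two ideas are taken from earlier work. The first is the scheme of Lempert and Patyi
\cite{Ldom,Lvan,Pbun}: use plurisubharmonic domination to make a cocycle bounded, and resolve
it on bundles of balls over finite-dimensional sections. The second is Vogt's solution of
vector-valued equations by $(DN)$-$(\Omega)$ splitting \cite{Vogt83}. In our bundles the
norm of the fibre varies with the base point. The splitting argument has to be applied to
a space of holomorphic germs, and it has to control this norm independently of the
dimension of the base. We do not use the Banach space theorems themselves.

Section \ref{sect:notation} fixes the notation. In Section \ref{sect:DNo} we study $\DNo$ and
derive from it a plurisubharmonic metric and a decomposition of holomorphic germs.
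Section \ref{sect:domination} is about plurisubharmonic domination, and
Section \ref{sect:germs} about Cousin problems with values in germs. The vanishing theorem
is proved in Section \ref{sect:vanishing}. Section \ref{sect:necessity} contains the converse,
the applications and the counterexample.

\section{Notation and Preliminaries}\label{sect:notation}

Throughout, $Z$ is a complex Banach space and $E\neq0$ is a complex Fr\'echet space with a
fundamental system of seminorms $(\|\cdot\|_{n})_{n\in\N_{0}}$ such that
$2\|\cdot\|_{n}\leq\|\cdot\|_{n+1}$. The balls $B_{n}:=\{x\in E\mid\|x\|_{n}<1\}$ form a basis of
zero neighbourhoods, and $B_{n+1}+B_{n+1}\subset B_{n}$. We write $E_{n}$ for the local Banach
space of $\|\cdot\|_{n}$ and $\iota_{n}\colon E\to E_{n}$ for the canonical map. The space $E$ has
$(DN)$ (see \cite[Chap.\ 29]{MV}) if
\[
\exists\,p\;\forall\,n\;\exists\,k,C\;\forall\,x\in E:\quad
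\|x\|_{n}^{2}\leq C\|x\|_{p}\|x\|_{k}.
\]

We say that $E$ has the \emph{BAP} if it is separable and has the bounded approximation
property. This means that there are continuous finite rank operators $P_{N}\colon E\to E$,
$N\in\N$, with $P_{N}x\to x$ for every $x$. We set $P_{0}:=0$, $Q_{N}:=\id-P_{N}$ and
$F_{N}:=P_{N}(E)$. The $P_{N}$ are equicontinuous. Hence $Q_{N}\to0$ uniformly on compact sets, and
\begin{equation}\label{eq:bap}
P_{N}x\to x_{0}\quad\text{and}\quad Q_{N}x\to0\qquad\text{as } N\to\infty\text{ and }x\to x_{0}.
\end{equation}

A map is \emph{holomorphic} if it is continuous and holomorphic on complex lines. The sheaf of
$Z$-valued holomorphic functions is $\OO^{Z}$, and $\OO:=\OO^{\C}$. Open subsets of $E$ are
metrisable, so their sheaf cohomology is \v{C}ech cohomology. A function is
\emph{plurisubharmonic} (psh) if it is upper semicontinuous and subharmonic or $-\infty$ on
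complex lines. An open set is \emph{pseudoconvex} if its intersections with all
finite-dimensional subspaces are pseudoconvex.

\begin{defn}
An \emph{exhaustion} of an open set $\Omega\subset E$ is a continuous psh function
$\omega\colon\Omega\to\R$ such that $\omega\geq\|\cdot\|_{0}$ and every set $\{\omega\leq c\}$ is closed
in $E$. We call $\Omega$ \emph{psh-complete} if it has an exhaustion.
\end{defn}

The condition $\omega\geq\|\cdot\|_{0}$ is a normalisation which is achieved by taking a maximum.

\begin{rem}\label{rem:complete}
a) Every convex open set is psh-complete. If it contains $0$ and has the Minkowski functional
$m$, use $-\log(1-m)$.

b) If $\omega$ is an exhaustion of $\Omega$ and $u$ is continuous and psh on $\Omega$, then
$\max(\omega,-\log(-u))$ is an exhaustion of $\{u<0\}$.

c) A pseudoconvex set $\Omega\neq E$ which is open for a single seminorm is psh-complete. Use
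$-\log$ of the boundary distance for this seminorm.

d) A psh-complete set is pseudoconvex.
\end{rem}

Let $Y_{n}$ be the Banach space of bounded holomorphic functions $B_{n}\to Z$ with the supremum norm.
By restriction, $Y_{0}\subset Y_{1}\subset\dots$, and $Y:=\bigcup_{n}Y_{n}$ is the space of germs at $0$.
The homogeneous parts $f_{i}$ of $f\in Y_{n}$ are polynomials on $E$ with
\begin{equation}\label{eq:cauchy}
\|f_{i}(w)\|\leq\|f\|_{Y_{n}}\|w\|_{n}^{i},\quad w\in E.
\end{equation}
For open $V\subset\C^{d}$, Cauchy's estimates identify the bounded holomorphic functions
$V\times B_{n}\to Z$ with the bounded holomorphic maps $V\to Y_{n}$. We shall use the following
classical theorem.

\begin{thm}[{\cite{Bishop,Bungart}}]\label{thm:classical}
Let $D\subset\C^{d}$ be open and pseudoconvex and $X$ a Banach space. Then $H^{q}(D,\OO^{X})=0$ for
$q\geq1$, and every holomorphic $X$-valued function on the intersection of $D$ with an affine
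complex hyperplane extends holomorphically to $D$.
\end{thm}

\section{The property $\DNo$}\label{sect:DNo}

\begin{defn}
The space $E$ has $\DNo$ if there is $p$ such that for every $n$ there are $k$ and $C\geq1$ such that for
every $r\geq1$ there is a linear map $S\colon E\to E_{n}$ with
\begin{equation}\label{eq:DNo}
\|Sx\|_{n}\leq Cr\|x\|_{p}\quad\text{and}\quad
\|\iota_{n}x-Sx\|_{n}\leq Cr^{-1}\|x\|_{k},\quad x\in E.
\end{equation}
\end{defn}

This does not depend on the fundamental system. We may take $k\geq p$, and minimising over $r$
shows that $\DNo$ implies $(DN)$ and that $\|\cdot\|_{p}$ is a norm. Whenever $E$ has $\DNo$, we discard
the first seminorms so that $p=0$. The definition is analogous to Peris' quasinormability by
operators \cite{Peris}.

For a Banach space $X$ let $\Sigma(X)$ be the space of sequences $x=(x_{j})_{j\in\N}$ in $X$ with
$\|x\|_{t}:=\sum_{j}e^{tj}\|x_{j}\|<\infty$ for all $t\geq0$. We call $E$ \emph{tame} if it is isomorphic to a
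complemented subspace of some $\Sigma(X)$. The tame spaces of Hamilton \cite{Hamilton} are of this kind.

\begin{prop}\label{prop:examples}
The space $E$ has $\DNo$ if
\begin{enumerate}
\item[a)] $E$ is tame, or if
\item[b)] $E$ has $(DN)$ and a fundamental system of Hilbert seminorms, or if
\item[c)] $E$ is a K\"othe echelon space $\lambda^{s}(A)$, $1\leq s<\infty$, with $(DN)$.
\end{enumerate}
\end{prop}

\begin{proof}
a) Truncating $x\in\Sigma(X)$ after the index $J$ gives $x'$ with $\|x'\|_{t}\leq e^{tJ}\|x\|_{0}$ and
$\|x-x'\|_{t}\leq e^{-tJ}\|x\|_{2t}$. Compose the truncation with the projection onto $E$.

b) Let $\|x\|_{n}^{2}\leq C\|x\|_{p}\|x\|_{k}$ with $k\geq\max(n,p)$. This inequality extends to the Hilbert
space $E_{k}$, on which $\|y\|_{p}^{2}=\langle Ty,y\rangle_{k}$ with $0\leq T\leq1$. The seminorm $\|\cdot\|_{n}$
vanishes on $\ker T$. For the spectral projection $\Pi_{j}$ of $T$ belonging to $(4^{-j-1},4^{-j}]$ we get
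\[
\|\Pi_{j}y\|_{n}^{2}\leq C\min\bigl(2^{j+1}\|y\|_{p}^{2},\,2^{-j}\|y\|_{k}^{2}\bigr).
\]
Let $S$ be $\Pi_{0}+\dots+\Pi_{J}$, composed with the canonical maps, where $2^{J}\leq r^{2}<2^{J+1}$.

c) Testing $(DN)$ on the unit vectors gives $a_{i,n}^{2}\leq Ca_{i,p}a_{i,k}$. Let $S$ be the multiplication by
the indicator function of $\{i\mid a_{i,n}\leq ra_{i,p}\}$.
\end{proof}

\begin{exa}\label{ex:tame}
If $X$ is a Banach space with the BAP, then $s\widehat{\otimes}X$ has the BAP, and grouping the coordinates
in dyadic blocks shows that it is tame. In particular, the following spaces are tame and have the BAP
(see \cite{MV,Vogtseq}):
\begin{itemize}
\item $\mathcal{C}^{\infty}(M,X)$ for a compact manifold $M$, and $\mathcal{S}(\R^{d},X)$,
\item the Sobolev spaces of infinite order $\mathcal{D}_{L^{p}}(\R^{d})\cong s\widehat{\otimes}\ell^{p}$, $1\leq p<\infty$.
\end{itemize}
\end{exa}

We first improve \eqref{eq:DNo} to a decomposition which works for all rates at once.

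\begin{lem}\label{lem:series}
Let $E$ have $\DNo$. For every $n$ there are $\Lambda_{n}\geq1$ and linear maps $\Delta_{n,m}\colon E\to E_{n}$,
$m\in\N$, such that $\iota_{n}x=\sum_{m}\Delta_{n,m}x$ and
\begin{gather}
\|\Delta_{n,m}x\|_{n}\leq\Lambda_{n}^{m}\|x\|_{0},\label{eq:low}\\
\forall\,\varrho\geq1\;\exists\,k\;\forall\,m,x:\quad\|\Delta_{n,m}x\|_{n}\leq\varrho^{-m}\|x\|_{k}.\label{eq:high}
\end{gather}
\end{lem}

\begin{proof}
Put $n_{0}:=n$. Let $n_{j+1}$ and $C_{j}$ be the numbers $k$ and $C$ belonging to $n_{j}$, and set
$M_{j}:=C_{0}\cdots C_{j}$. Let $r\geq r_{0}:=\max(2,M_{0})$, and choose $S_{j}\colon E\to E_{n_{j}}$ as in \eqref{eq:DNo}.
Then $\iota_{n_{j}}=S_{j}+R_{j}\iota_{n_{j+1}}$ with an operator $R_{j}\colon E_{n_{j+1}}\to E_{n_{j}}$ of norm at most
$C_{j}/r$. The maps $A_{j}:=R_{0}\cdots R_{j-1}S_{j}$ satisfy
\[
\|A_{j}x\|_{n}\leq M_{j}r^{1-j}\|x\|_{0},\qquad
\Bigl\|\iota_{n}x-\sum_{j\leq i}A_{j}x\Bigr\|_{n}\leq M_{i}r^{-i-1}\|x\|_{n_{i+1}}.
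\]
Let $J(r)$ be the largest integer $J\leq r$ with $M_{J}\leq r$, and $S(r):=\sum_{j\leq J(r)}A_{j}$. Then
\[
\|S(r)x\|_{n}\leq2r^{2}\|x\|_{0},\qquad
\|\iota_{n}x-S(r)x\|_{n}\leq3r^{1-i}\|x\|_{n_{i+1}}\quad\text{for } i\leq J(r).
\]
Set $\Delta_{n,1}:=S(2r_{0})$ and $\Delta_{n,m}:=S(2^{m}r_{0})-S(2^{m-1}r_{0})$ for $m\geq2$. The first estimate gives
\eqref{eq:low}. Since $J(r)\to\infty$, the second one shows that the series has the sum $\iota_{n}x$, and that for
each $i$ we have $\|\Delta_{n,m}x\|_{n}\leq C2^{-(i-1)m}\|x\|_{n_{i+1}}$ with $C$ independent of $m$. Increasing the
index of the seminorm absorbs $C$.
\end{proof}

The next function takes over the role of the norm of a Banach space.

\begin{prop}\label{prop:gauge}
Let $E$ have $\DNo$. There is a continuous, even, subadditive function $\theta\colon E\to[0,\infty)$ such that
$\log\theta$ is psh and the sets $\{\theta<\varepsilon\}$, $\varepsilon>0$, form a basis of zero neighbourhoods.
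\end{prop}

\begin{proof}
Set
\[
\theta_{n}(x):=\sup_{m}\|\Delta_{n,m}x\|_{n}^{1/m},\qquad
\theta(x):=\sup_{n}2^{-n}\Lambda_{n}^{-1}\theta_{n}(x).
\]
These functions are even and subadditive. By \eqref{eq:low} we have $\theta_{n}\leq\Lambda_{n}\max(1,\|\cdot\|_{0})$, and
by \eqref{eq:high} we have $\theta_{n}(x)\to0$ as $x\to0$. Hence $\theta$ is finite and $\theta(x)\to0$ as $x\to0$.
By subadditivity $\theta$ is continuous. So $\log\theta$ is an upper semicontinuous supremum of psh functions,
and thus psh. Finally, $\theta_{n}(x)\leq1/3$ implies $\|x\|_{n}\leq\sum_{m}3^{-m}<1$.
\end{proof}

The decomposition of vectors also yields a decomposition of germs. The essential point is that all the
pieces live on the fixed ball $B_{0}$.

\begin{lem}\label{lem:T}
Let $E$ have $\DNo$. For every $n$ there are $\alpha_{n}\in\N$ and linear maps $T_{m}\colon Y_{n}\to Y_{0}$,
$m\in\N_{0}$, with $\|T_{m}f\|_{Y_{0}}\leq e^{\alpha_{n}m}\|f\|_{Y_{n}}$ and the following property. For every
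$\beta\geq1$ there is $\kappa=\kappa(n,\beta)\geq n$ such that
\[
\|T_{m}f\|_{Y_{\kappa}}\leq e^{-\beta m}\|f\|_{Y_{n}}\quad\text{and}\quad f=\sum_{m}T_{m}f\;\text{ in }Y_{\kappa},
\qquad f\in Y_{n}.
\]
\end{lem}

\begin{proof}
By Cauchy's estimates, $f\in Y_{n}$ is Lipschitz for $\|\cdot\|_{n}$ on $tB_{n}$ for each $t<1$. So it induces a
holomorphic function $\hat f$ with the same bound on the open unit ball of $E_{n}$. By \eqref{eq:high},
$R(\zeta)w:=\sum_{m\geq1}\zeta^{m}\Delta_{n,m}w$ is holomorphic on $\C\times E$, and $R(1)=\iota_{n}$. Define $T_{m}f$ by
\[
\hat f(R(\zeta)w)=\sum_{m\geq0}\zeta^{m}\,T_{m}f(w).
\]
For $w\in B_{0}$ and $|\zeta|\leq1/(2\Lambda_{n})$ we have $\|R(\zeta)w\|_{n}<1$ by \eqref{eq:low}. Hence Cauchy's formula
gives $T_{m}f\in Y_{0}$ and the first estimate, with any integer $\alpha_{n}\geq\log(2\Lambda_{n})$. Let $\kappa\geq n$ be as in
\eqref{eq:high} for $\varrho=2e^{\beta}$. Then $\|R(\zeta)w\|_{n}<1$ for $w\in B_{\kappa}$ and $|\zeta|\leq e^{\beta}$. This gives the
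second estimate and, at $\zeta=1$, the expansion of $f$.
\end{proof}

\section{Plurisubharmonic domination}\label{sect:domination}

\begin{thm}\label{thm:domination}
Let $E$ have the BAP and $\DNo$, and let $\Omega\subset E$ be psh-complete. For every function
$\tau\colon\Omega\to\R$ which is locally bounded above there is an exhaustion $\psi$ of $\Omega$ with $\psi\geq\tau$.
\end{thm}

\begin{proof}
Let $\omega$ be an exhaustion of $\Omega$. For $x\in\Omega$ put
\[
\nu_{0}(x):=\lceil\omega(x)\rceil,\qquad
\nu_{i}(x):=\min\{N\in\N_{0}\mid\theta(Q_{N}x)\leq2^{-i}\},\quad i\in\N.
\]
For a finite sequence $\sigma=(N_{0},\dots,N_{m})$ in $\N_{0}$ let $A_{\sigma}$ be the set of $x\in\Omega$ with
$\nu_{i}(x)=N_{i}$ for $0\leq i\leq m$.

(i) We claim that every infinite sequence $(N_{i})_{i\in\N_{0}}$ has an initial segment $\sigma$ such that $\tau$ is
bounded above on $A_{\sigma}$. Otherwise there are $x_{m}\in A_{(N_{0},\dots,N_{m})}$ with $\tau(x_{m})\to\infty$. Let $i$ be so
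large that $\{\theta\leq2^{-i}\}\subset B_{0}$. For $m\geq i$ we have $\theta(x_{m}-P_{N_{i}}x_{m})\leq2^{-i}$ and
$\|P_{N_{i}}x_{m}\|_{0}\leq N_{0}+1$. So the points $P_{N_{i}}x_{m}$ lie in a compact subset of $F_{N_{i}}$. As $i$ is
arbitrarily large, $\{x_{m}\mid m\in\N\}$ is precompact. A subsequence converges, and its limit belongs to the
closed set $\{\omega\leq N_{0}\}\subset\Omega$. This contradicts the local boundedness of $\tau$.

Let $\mathcal{A}$ be the set of those $\sigma$ for which $\tau$ is bounded above on $A_{\sigma}$, but not on $A_{\sigma'}$ for
any proper initial segment $\sigma'$ of $\sigma$. Then every infinite sequence has exactly one initial segment in
$\mathcal{A}$. In particular, the sets $A_{\sigma}$, $\sigma\in\mathcal{A}$, cover $\Omega$.

(ii) For $\sigma=(N_{0},\dots,N_{m})\in\mathcal{A}$ define the psh function
\[
v_{\sigma}(x):=\omega(x)-N_{0}+1+\sum_{\substack{1\leq i\leq m\\N_{i}\geq1}}2^{-i}\log\bigl(2^{i}\theta(Q_{N_{i}-1}x)\bigr).
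\]
Then $e^{v_{\sigma}}$ is continuous, and $v_{\sigma}\geq0$ on $A_{\sigma}$. We claim that the family of the sets
$\{v_{\sigma}>-1\}$, $\sigma\in\mathcal{A}$, is locally finite in $\Omega$.

If not, there are $x_{k}\to x\in\Omega$ and distinct $\sigma_{k}\in\mathcal{A}$ with $v_{\sigma_{k}}(x_{k})>-1$. Extend $\sigma_{k}$ by
zeros to an infinite sequence $(N_{i}^{k})_{i}$. The numbers $\omega(x_{k})$ and $\theta(Q_{N}x_{k})$ are bounded in $k$ and $N$.
Therefore the sum of the positive terms in $v_{\sigma_{k}}(x_{k})$ is bounded, and so all terms are bounded below
uniformly in $k$. Since $\theta(Q_{N}x_{k})\to0$ as $N\to\infty$ uniformly in $k$, the sequence $(N_{i}^{k})_{k}$ is bounded for
each $i\geq0$. Passing to a subsequence, we may assume that $N_{i}^{k}=N_{i}$ for $k\geq i$. Let $\sigma\in\mathcal{A}$ be the
initial segment of $(N_{i})_{i}$. For large $k$, both $\sigma$ and $\sigma_{k}$ are initial segments of $(N_{i}^{k})_{i}$. Hence
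$\sigma_{k}=\sigma$ for large $k$, which is a contradiction.

(iii) Choose $c_{\sigma}\geq0$ with $\tau\leq c_{\sigma}$ on $A_{\sigma}$ and set
\[
\psi:=\max\bigl(\omega,\;\sup_{\sigma\in\mathcal{A}}c_{\sigma}\max(v_{\sigma}+1,0)\bigr).
\]
By (ii) this is locally a maximum of finitely many continuous psh functions. Moreover, $\psi\geq\tau$ and
$\psi\geq\omega$, so $\psi$ is an exhaustion.
\end{proof}

For Banach spaces Theorem \ref{thm:domination} is due to Lempert \cite{Ldom} (unconditional basis) and Patyi
\cite{Ppsh}. Part (i) corresponds to their argument with shrinking balls.

\begin{prop}\label{prop:tame}
Every pseudoconvex open subset of a tame Fr\'echet space is psh-complete.
\end{prop}

\begin{proof}
Preimages of pseudoconvex sets under a continuous projection are pseudoconvex, and exhaustions can be
restricted to closed subspaces. So let $\Omega\subset\Sigma(X)$ be pseudoconvex. With $B_{t}:=\{\|\cdot\|_{t}<1\}$ for real
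$t\geq0$ put
\[
\omega(x):=\inf\{t\geq0\mid x+B_{t}\subset\Omega\},\quad x\in\Omega.
\]
As $B_{t}=\bigcup_{t'>t}B_{t'}$, we have $\omega(x)\leq t$ if and only if $x+B_{t}\subset\Omega$. If $\|y\|_{t}<1-e^{-\varepsilon}$, then
$y+B_{t+\varepsilon}\subset B_{t}$. It follows that $\omega$ is upper semicontinuous and that its sublevel sets are closed in
$\Sigma(X)$. In particular, $\omega$ is continuous.

Let $a+zb\in\Omega$ for $|z|\leq1$, and let $h$ be a polynomial with $\omega(a+zb)\leq\re h(z)$ for $|z|=1$. To see that
$\omega$ is psh it suffices to show that $\omega(a)\leq\re h(0)$. Note that $\re h(0)\geq0$. For $y\in B_{\re h(0)}$ the function
\[
w(z):=\bigl(e^{(h(0)-h(z))j}y_{j}\bigr)_{j\in\N}
\]
is entire with values in $\Sigma(X)$. It satisfies $w(0)=y$ and $\|w(z)\|_{\re h(z)}=\|y\|_{\re h(0)}<1$ for $|z|=1$. A Taylor
polynomial $\widetilde w$ of $w$ of high degree satisfies $\widetilde w(0)=y$ and $\widetilde w(z)\in B_{\re h(z)}$ for $|z|=1$ as well. The
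discs $z\mapsto a+zb+t\widetilde w(z)$, $0\leq t\leq1$, lie in a finite-dimensional subspace. Their boundaries lie in $\Omega$,
and so does the whole disc for $t=0$. The continuity principle gives $a+y\in\Omega$, as required.
\end{proof}

\section{Cousin problems with values in germs}\label{sect:germs}

In this section $E$ has $\DNo$, the set $D\subset\C^{d}$ is open and pseudoconvex, and $\varphi\colon D\to\R$ is continuous
and psh. It is important that the index functions $\chi$ and $\mu$ below do not depend on $d$, $D$ or $\varphi$.

\begin{lem}\label{lem:approx}
There is a function $\chi\colon\N\times\N\to\N$, non-decreasing in both variables and depending only on $E$ and its
seminorms, with the following property. Let $g\colon\{\varphi<c\}\to Y_{n}$ be holomorphic, $K\subset\{\varphi<c-2\}$ compact and
$\varepsilon>0$. Then there is $G\colon D\to Y$ such that
\begin{enumerate}
\item[a)] $G$ is holomorphic from $\{\varphi<c+j\}$ into $Y_{\chi(n,j)}$ for every $j\in\N$,
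\item[b)] $g-G$ is holomorphic from $\{\varphi<c-2\}$ into $Y_{0}$, and $\|g-G\|_{Y_{0}}\leq\varepsilon$ on $K$.
\end{enumerate}
\end{lem}

\begin{proof}
The Hartogs set $\{(z,\lambda)\in D\times\C\mid|\lambda|<e^{c-\varphi(z)}\}$ is pseudoconvex and meets the hyperplane $\lambda=1$ in
$\{\varphi<c\}\times\{1\}$. Extend $g$ to it by Theorem \ref{thm:classical} and expand the extension in powers of $\lambda$. This gives
holomorphic maps $h_{\ell}\colon D\to Y_{n}$, $\ell\in\N_{0}$, with $g=\sum_{\ell}h_{\ell}$ on $\{\varphi<c\}$. For every $b\in\R$ and every
compact $L\subset\{\varphi<c+b\}$ Cauchy's estimates yield
\begin{equation}\label{eq:hartogs}
\|h_{\ell}\|_{Y_{n}}\leq C_{L,b}\,e^{b\ell}\quad\text{on }L.
\end{equation}
With $T_{m}$ and $\alpha:=\alpha_{n}$ from Lemma \ref{lem:T} and $\ell_{0}\in\N$ we define
\[
G:=\sum_{m\geq0}\;\sum_{\ell\leq\alpha m+\ell_{0}}T_{m}h_{\ell}.
\]
Take $b=j$ in \eqref{eq:hartogs} and $\beta:=\alpha j+1$. On $L$ each term of $G$ has norm at most $C_{L,j}e^{j\ell_{0}-m}$ in
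$Y_{\kappa(n,\beta)}$. Thus a) holds with any non-decreasing $\chi$ such that $\chi(n,j)\geq\kappa(n,\alpha_{n}j+1)$.

Now take $b=-2$. On $\{\varphi<c-2\}$ the full double series $\sum_{m,\ell}T_{m}h_{\ell}$ converges absolutely to $g$ in
$Y_{\kappa(n,1)}$. Hence $g-G$ is the sum of the terms with $\ell>\alpha m+\ell_{0}$, and on $L$ we have
\[
\sum_{m\geq0}\;\sum_{\ell>\alpha m+\ell_{0}}\|T_{m}h_{\ell}\|_{Y_{0}}
\leq C_{L,-2}\sum_{m\geq0}\;\sum_{\ell>\alpha m+\ell_{0}}e^{\alpha m-2\ell}\leq C_{L,-2}\,e^{-2\ell_{0}}.
\]
This proves b) if $\ell_{0}$ is large enough.
\end{proof}

\begin{prop}\label{prop:cousin}
There is a non-decreasing function $\mu\colon\N\to\N$ with $\mu(j)\geq j$, depending only on $E$ and its seminorms, with
the following property. Let $(V_{a})$ be an open cover of $D$ and $f_{ab}\colon V_{a}\cap V_{b}\to Y$ a cocycle which is
holomorphic from $V_{a}\cap V_{b}\cap\{\varphi<j\}$ into $Y_{j}$ for every $j\in\N$. Then there are $f_{a}\colon V_{a}\to Y$ with
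$f_{a}-f_{b}=f_{ab}$ which are holomorphic from $V_{a}\cap\{\varphi<j\}$ into $Y_{\mu(j)}$ for every $j\in\N$.
\end{prop}

\begin{proof}
The sets $\{\varphi<n\}$ are pseudoconvex. By Theorem \ref{thm:classical} there are holomorphic maps
$f_{a,n}\colon V_{a}\cap\{\varphi<n\}\to Y_{n}$ with $f_{a,n}-f_{b,n}=f_{ab}$. The differences $g_{n}:=f_{a,n}-f_{a,n+1}$ do not depend
on $a$ and are holomorphic from $\{\varphi<n\}$ into $Y_{n+1}$. Choose compact sets $K_{n}\subset\{\varphi<n-2\}$ such that every
compact subset of $D$ lies in almost all of them. Let $G_{n}$ be given by Lemma \ref{lem:approx} for $g_{n}$, $c=n$, $K_{n}$ and
$\varepsilon=2^{-n}$. On $V_{a}\cap\{\varphi<j\}$ put
\[
f_{a}:=f_{a,j+2}+\sum_{n<j+2}G_{n}-\sum_{n\geq j+2}(g_{n}-G_{n}).
\]
The last series converges locally uniformly in $Y_{0}$. The right-hand side does not change if $j$ is replaced by $j+1$,
so $f_{a}$ is well-defined on $V_{a}$. Clearly $f_{a}-f_{b}=f_{ab}$, and we can take $\mu(j):=\max(j+2,\chi(j+2,j))$.
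\end{proof}

This is a quantitative form of the splitting argument in \cite{Vogt83}. Estimate \eqref{eq:hartogs} plays the part of
the property $(\Omega)$, and Lemma \ref{lem:T} that of $(DN)$.

\section{The vanishing theorem}\label{sect:vanishing}

In this section $E$ has the BAP and $\DNo$, and $\Omega\subset E$ is psh-complete.

\begin{lem}\label{lem:bounded}
Let $q\geq1$ and $\xi\in H^{q}(\Omega,\OO^{Z})$. There are open covers $(U_{a})$ and $(V_{a})$ of $\Omega$, a cocycle
$(f_{a_{0}\dots a_{q}})$ of bounded holomorphic functions on $(U_{a})$ which represents $\xi$, and an exhaustion $\psi$ of
$\Omega$ such that
\begin{equation}\label{eq:balls}
z+B_{j}\subset U_{a}\quad\text{whenever }z\in V_{a},\;j\in\N\text{ and }\psi(z)<j.
\end{equation}
\end{lem}

\begin{proof}
Represent $\xi$ by a cocycle on a locally finite cover $(W_{i})$, and choose an open cover $(W_{i}')$ whose closures in $\Omega$
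satisfy $\overline{W_{i}'}\subset W_{i}$. For $a\in\Omega$ let $I_{a}$ be the finite set of those $i$ with $a\in\overline{W_{i}'}$. Choose
$\tau(a)\in\N$ such that $U_{a}:=a+B_{\tau(a)}$ lies in some $W_{i}'$, meets only sets $W_{i}'$ with $i\in I_{a}$, and all components of the
cocycle with indices in $I_{a}$ are defined and bounded on $U_{a}$. Refining from $(W_{i}')$ to $(U_{a})$ gives a cocycle of bounded
functions.

The function $x\mapsto\min\{\tau(a)+1\mid x\in a+B_{\tau(a)+1}\}$ is locally bounded. By Theorem \ref{thm:domination} there is an
exhaustion $\psi$ which is strictly larger. The sets
\[
V_{a}:=(a+B_{\tau(a)+1})\cap\{\psi>\tau(a)+1\}
\]
cover $\Omega$ and satisfy \eqref{eq:balls}.
\end{proof}

In this situation $z\mapsto f_{a_{0}\dots a_{q}}(z+\cdot)$ is a $Y$-valued cocycle on the cover $(V_{a}\cap F_{N})$ of $\Omega\cap F_{N}$.
By \eqref{eq:balls} it is holomorphic into $Y_{j}$ where $\psi<j$.

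\begin{prop}\label{prop:H1}
We have $H^{1}(\Omega,\OO^{Z})=0$.
\end{prop}

\begin{proof}
Let $(U_{a})$, $(V_{a})$, $(f_{ab})$ and $\psi$ be as in Lemma \ref{lem:bounded}, so that $f_{ab}+f_{bc}=f_{ac}$.

(i) \emph{Solutions on bundles of balls.} Proposition \ref{prop:cousin} gives maps $f_{a}^{N}\colon V_{a}\cap F_{N}\to Y$ with
$f_{a}^{N}(z)-f_{b}^{N}(z)=f_{ab}(z+\cdot)$ which are holomorphic into $Y_{\mu(j)}$ where $\psi<j$. The set
\[
\Omega_{N}:=\bigcup_{j\in\N}\{x\in E\mid P_{N}x\in\Omega,\;\psi(P_{N}x)<j,\;Q_{N}x\in B_{\mu(j)}\}
\]
is open. If $x\in\Omega_{N}$ and $P_{N}x\in V_{a}$, then $x\in U_{a}$ by \eqref{eq:balls}. So we may define
\[
u_{b}^{N}(x):=f_{a}^{N}(P_{N}x)(Q_{N}x)+f_{ba}(x),\quad x\in\Omega_{N}\cap U_{b},
\]
with any $a$ such that $P_{N}x\in V_{a}$. This is independent of $a$ and holomorphic, and $u_{b}^{N}-u_{c}^{N}=f_{bc}$.

(ii) \emph{Differences of consecutive solutions.} Let $O_{N,j}$ be the open set of all
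$(z,z')\in(\Omega\cap F_{N})\times(\Omega\cap F_{N+1})$ with $\psi(z)<j$, $\psi(z')<j$ and $z'-z\in B_{\mu(j)+1}$. For
$(z,z')\in O_{N,j}$ with $z\in V_{a}$, $z'\in V_{a'}$ and for $w\in B_{\mu(j)+1}$ set
\[
d_{N}(z,z')(w):=f_{a}^{N}(z)(w+z'-z)-f_{a'}^{N+1}(z')(w)+f_{a'a}(z'+w).
\]
This is independent of $a$ and $a'$ by the cocycle relations. It is bounded in $w$, locally uniformly in $(z,z')$. So $d_{N}$ is
holomorphic from $O_{N,j}$ into $Y_{\mu(j)+1}$. If $(P_{N}x,P_{N+1}x)\in O_{N,j}$ and $Q_{N+1}x\in B_{\mu(j)+1}$, then
$x\in\Omega_{N}\cap\Omega_{N+1}$ and
\begin{equation}\label{eq:difference}
u_{b}^{N}(x)-u_{b}^{N+1}(x)=d_{N}(P_{N}x,P_{N+1}x)(Q_{N+1}x)\quad\text{if }x\in U_{b}.
\end{equation}

Next we choose a continuous psh function $\psi_{1}$ on $\Omega$ such that $z'\in\Omega$, $z\in E$ and
$\theta(z-z')\leq e^{-\psi_{1}(z')}$ imply
\begin{equation}\label{eq:close}
z\in\Omega,\quad\psi(z)<\psi(z')+1,\quad z'-z\in B_{\mu(j)+1}\;\text{ for all }j\leq\psi(z')+2.
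\end{equation}
This is possible by Theorem \ref{thm:domination}. Indeed, by the continuity of $\psi$, each point of $\Omega$ has a neighbourhood
and a radius $r>0$ such that \eqref{eq:close} holds for all $z'$ in the neighbourhood and all $z$ with $\theta(z-z')\leq r$.

(iii) \emph{Corrections.} Put $D_{N}:=F_{1}\times\dots\times F_{N-1}\times(\Omega\cap F_{N})$. We construct holomorphic functions
$H_{N}\colon D_{N}\times E\to Z$ which are polynomials of degree at most some $k_{N}$ in the last variable. Let $H_{1}:=0$, and suppose
that $H_{N}$ is given. For $z=(z_{1},\dots,z_{N+1})\in D_{N+1}$ set
\[
\varphi(z):=\max\bigl(\log\theta(z_{N}-z_{N+1})+\psi_{1}(z_{N+1}),\;\psi(z_{N+1})-N,\;\max_{i}\|z_{i}\|_{0}-N\bigr).
\]
This is a continuous real-valued psh function, and $\{\varphi\leq0\}$ is compact. By \eqref{eq:close},
\begin{equation}\label{eq:inO}
(z_{N},z_{N+1})\in O_{N,j}\quad\text{if }\varphi(z)\leq0\text{ and }j-2\leq\psi(z_{N+1})\leq j-1.
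\end{equation}
Therefore
\[
g_{N}(z)(w):=d_{N}(z_{N},z_{N+1})(w)+H_{N}(z_{1},\dots,z_{N},\,w+z_{N+1}-z_{N})
\]
defines a holomorphic map from $\{\varphi<0\}$ into $Y_{n}$ for some $n$. Here the second summand is bounded on
$\{\varphi\leq0\}\times B_{n}$ for large $n$ by compactness. Apply Lemma \ref{lem:approx} to $g_{N}$ with $c=0$,
$K_{N}:=\{\varphi\leq-3\}$ and $\varepsilon=2^{-N-2}$, and call the resulting map $G$. For $k\geq k_{N}$ let $H_{N+1}(z,\cdot)$ be the Taylor
polynomial of degree $k$ of the germ $G(z)$. By \eqref{eq:cauchy} and Lemma \ref{lem:approx} a), $H_{N+1}$ is holomorphic on
$D_{N+1}\times E$.

The set $K_{N}$ is the union of finitely many compact sets
\[
K_{N,j}:=\{z\in K_{N}\mid j-2\leq\psi(z_{N+1})\leq j-1\}.
\]
By \eqref{eq:inO} there is $M$ such that $\|d_{N}(z_{N},z_{N+1})\|_{Y_{\mu(j)+1}}\leq M$ on $K_{N,j}$ for all $j$. Let $z\in K_{N,j}$ and
$w\in B_{\mu(j)+2}$, so that $\|w\|_{0}\leq\|w\|_{\mu(j)+1}<1/2$. The homogeneous parts of $g_{N}(z)-H_{N+1}(z,\cdot)$ of degree at most
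$k$ are those of $g_{N}(z)-G(z)\in Y_{0}$. The remaining ones are those of $d_{N}(z_{N},z_{N+1})$. So \eqref{eq:cauchy} yields
\begin{equation}\label{eq:small}
\|g_{N}(z)(w)-H_{N+1}(z,w)\|\leq2\varepsilon+2^{-k}M\leq2^{-N}
\end{equation}
for a sufficiently large $k$, which we take as $k_{N+1}$.

(iv) \emph{Convergence.} Write $\pi_{N}x:=(P_{1}x,\dots,P_{N}x)$ and
\[
\widetilde u_{b}^{N}(x):=u_{b}^{N}(x)+H_{N}(\pi_{N}x,Q_{N}x),\quad x\in\Omega_{N}\cap U_{b}.
\]
We still have $\widetilde u_{b}^{N}-\widetilde u_{c}^{N}=f_{bc}$. Let $x_{0}\in\Omega$ and fix an integer $j_{0}>\psi(x_{0})+1$. By \eqref{eq:bap} and the
equicontinuity of the $P_{i}$, there are a neighbourhood $W$ of $x_{0}$ and $N_{0}$ such that
\[
\pi_{N+1}x\in K_{N},\quad\psi(P_{N+1}x)\leq j_{0}-1,\quad Q_{N+1}x\in B_{\mu(j_{0})+2}
\]
for all $x\in W$ and $N\geq N_{0}$. Then $\pi_{N+1}x\in K_{N,j}$ for some $j\leq j_{0}$, and $Q_{N+1}x\in B_{\mu(j)+2}$. From \eqref{eq:inO},
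\eqref{eq:difference} and \eqref{eq:small} we obtain $W\subset\Omega_{N}$ and
\[
\|\widetilde u_{b}^{N}(x)-\widetilde u_{b}^{N+1}(x)\|
=\|g_{N}(\pi_{N+1}x)(Q_{N+1}x)-H_{N+1}(\pi_{N+1}x,Q_{N+1}x)\|\leq2^{-N}
\]
on $W\cap U_{b}$. Hence $\widetilde u_{b}^{N}$ converges locally uniformly to a holomorphic function $u_{b}$ on $U_{b}$, and
$u_{b}-u_{c}=f_{bc}$.
\end{proof}

\begin{thm}\label{thm:vanishing}
Let $E$ have the BAP and $\DNo$. Then $H^{q}(\Omega,\OO^{Z})=0$ for every psh-complete $\Omega\subset E$, every Banach space $Z$ and
every $q\geq1$.
\end{thm}

\begin{proof}
We use induction on $q$, starting from Proposition \ref{prop:H1}. Let $q\geq2$, and assume the statement in degree $q-1$ for all
psh-complete sets.

(i) Let $W$ be psh-complete and $\eta\in H^{q}(W,\OO^{Z})$. We claim that $\eta=0$ if $W$ is the union of an increasing sequence of open
sets $W_{j}$ on which $\eta$ vanishes. Let $\psi'$ be an exhaustion of $W$ which dominates the locally bounded function
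$x\mapsto\min\{j\mid x\in W_{j}\}$. Replacing $W_{j}$ by its subset $\{\psi'<j\}$, we may assume that each $W_{j}$ is psh-complete, by
Remark \ref{rem:complete} b). Take a flabby resolution $(\mathcal{J}^{\bullet},\delta)$ of $\OO^{Z}$ and a cocycle $s\in\mathcal{J}^{q}(W)$ representing
$\eta$. Write $s=\delta t_{j}$ on $W_{j}$. By the induction hypothesis, $t_{j+1}-t_{j}=\delta r_{j}$ on $W_{j}$, and by flabbiness $r_{j}$ extends to
$W$. Replacing successively $t_{j+1}$ by $t_{j+1}-\delta r_{j}$, we achieve $t_{j+1}=t_{j}$ on $W_{j}$. Hence $\eta=0$.

(ii) Let $\xi\in H^{q}(\Omega,\OO^{Z})$ be represented as in Lemma \ref{lem:bounded}. By (i) it suffices to show that $\xi$ vanishes on
$W:=\{\psi<j\}$ for each $j\in\N$. Put
\[
W^{N}:=\{x\in W\mid P_{N}x\in W,\;Q_{N}x\in B_{j}\}.
\]
By \eqref{eq:bap} the interiors of the sets $\bigcap_{N\geq M}W^{N}$ increase to $W$. Using (i) again, it remains to show that $\xi$ vanishes
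on each $W^{N}$. The $Y_{j}$-valued cocycle $z\mapsto f_{a_{0}\dots a_{q}}(z+\cdot)$ on the pseudoconvex set $W\cap F_{N}$ is a coboundary on a
refinement of $(V_{a}\cap W\cap F_{N})$ by Theorem \ref{thm:classical}. Evaluate this relation at $z=P_{N}x$ and $w=Q_{N}x$. Since
$W^{N}\cap P_{N}^{-1}(V_{a})\subset U_{a}$ by \eqref{eq:balls}, this shows that $(f_{a_{0}\dots a_{q}})$ is a coboundary on a refinement of
$(U_{a}\cap W^{N})$.
\end{proof}

\section{Necessity and applications}\label{sect:necessity}

We write $E=\C\times L$ with a closed hyperplane $L$. Both $(DN)$ and $\DNo$ pass from $L$ to $E$. No approximation property is needed
in the next two statements.

\begin{lem}\label{lem:interpolation}
Let $H^{1}(\C\times L,\OO^{Z})=0$ and $\ell\in\N$. Let $q_{n}\colon L\to Z$, $n\in\N$, be continuous $\ell$-homogeneous polynomials. Then there
is $p$ such that for every $n$ there are $k$ and $C\geq1$ with the following property. For each $r\geq1$ we have $q_{n}=q'+q''$ with
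$\ell$-homogeneous polynomials satisfying
\[
\|q'(w)\|\leq Cr\|w\|_{p}^{\ell},\qquad\|q''(w)\|\leq Cr^{-1}\|w\|_{k}^{\ell},\quad w\in L.
\]
\end{lem}

\begin{proof}
Put $q_{n}:=0$ for $n\leq0$. Cover $\C\times L$ by $U_{\infty}:=(\C\setminus\mathbb{Z})\times L$ and the disjoint sets
$U_{n}:=\{|z-n|<1/2\}\times L$, $n\in\mathbb{Z}$. By assumption there are holomorphic $g_{n}$ on $U_{n}$ and $g_{\infty}$ on $U_{\infty}$ with
$g_{n}-g_{\infty}=q_{n}(w)/\sin\pi z$. The functions $-g_{\infty}\sin\pi z$ and $q_{n}-g_{n}\sin\pi z$ glue to an entire function $H$ with
$H(n,\cdot)=q_{n}$.

Let $A_{m}(w)$ be the coefficient of $z^{m}t^{\ell}$ in $H(z,tw)$. For every $\varrho\geq1$ there is $k(\varrho)$ such that $H$ is bounded on
$\{|z|\leq\varrho\}\times\{\|w\|_{k(\varrho)}\leq1\}$. Hence
\[
\|A_{m}(w)\|\leq C_{\varrho}\,\varrho^{-m}\|w\|_{k(\varrho)}^{\ell}\quad\text{and}\quad q_{n}=\sum_{m}n^{m}A_{m}.
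\]
Set $p:=k(1)$, $k:=k(2n^{2})$ and $q':=\sum_{m\leq M}n^{m}A_{m}$, where $(2n)^{M}\leq r<(2n)^{M+1}$. Then
$\|q'(w)\|\leq C_{1}(2n)^{M}\|w\|_{p}^{\ell}$ and $\|(q_{n}-q')(w)\|\leq C_{2n^{2}}(2n)^{-M}\|w\|_{k}^{\ell}$.
\end{proof}

\begin{prop}\label{prop:necessary}
\begin{enumerate}
\item[a)] If $H^{1}(E,\OO)=0$, then $E$ has $(DN)$.
\item[b)] If $H^{1}(E,\OO^{Z})=0$ for every Banach space $Z$, then $E$ has $\DNo$.
\end{enumerate}
\end{prop}

\begin{proof}
a) Suppose that $L$ fails $(DN)$. For each $n$ there is $n'$ such that $\|w\|_{n'}^{2}\leq C\|w\|_{n}\|w\|_{k}$ fails for all $k,C\in\N$. By
the Hahn--Banach theorem the closed absolutely convex sets
\[
\{y\in(L_{n'})'\mid|y(w)|^{2}\leq C\|w\|_{n}\|w\|_{k}\text{ for all }w\in L\}
\]
have empty interior. By Baire's theorem some functional $q_{n}\in(L_{n'})'$ lies in none of them. Apply Lemma \ref{lem:interpolation} with
$\ell=1$, and take $n\geq p$ and $k\geq n$. Minimising over $r$ gives $|q_{n}(w)|^{2}\leq4C^{2}\|w\|_{n}\|w\|_{k}$, which is a contradiction.

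b) Let $Z$ be the $\ell^{1}$-sum of the local Banach spaces $L_{n}$, and let $q_{n}$ be $\iota_{n}$ followed by the inclusion $L_{n}\to Z$. Apply
Lemma \ref{lem:interpolation} with $\ell=1$, and let $S$ be $q'$ followed by the projection $Z\to L_{n}$.
\end{proof}

Part a) is the condition of Meise and Vogt \cite{MV83}, and the argument is of the type used in \cite{Vogt83}. We can now state the
characterisation.

\begin{thm}\label{thm:main}
Let $E$ be a separable complex Fr\'echet space with the bounded approximation property. The following assertions are equivalent:
\begin{enumerate}
\item[a)] $E$ has $\DNo$.
\item[b)] $H^{q}(\Omega,\OO^{Z})=0$ for all psh-complete $\Omega\subset E$, all Banach spaces $Z$ and all $q\geq1$.
\item[c)] $H^{1}(E,\OO^{Z})=0$ for all Banach spaces $Z$.
\end{enumerate}
If $E$ has a fundamental system of Hilbert seminorms or is a K\"othe echelon space $\lambda^{s}(A)$, $1\leq s<\infty$, they are also equivalent to
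each of the following:
\begin{enumerate}
\item[d)] $H^{1}(E,\OO)=0$.
\item[e)] $E$ has $(DN)$.
\end{enumerate}
\end{thm}

\begin{proof}
The implication a)$\Rightarrow$b) is Theorem \ref{thm:vanishing}, and b)$\Rightarrow$c)$\Rightarrow$d) are trivial. The implications c)$\Rightarrow$a) and
d)$\Rightarrow$e) are Proposition \ref{prop:necessary}. Under the additional assumption, e)$\Rightarrow$a) follows from Proposition \ref{prop:examples}.
\end{proof}

Together with Propositions \ref{prop:examples} a) and \ref{prop:tame} we obtain the next result, which applies to all the spaces in
Example \ref{ex:tame}.

\begin{cor}\label{cor:tame}
Let $E$ be a tame Fr\'echet space with the BAP. Then $H^{q}(\Omega,\OO^{Z})=0$ for every pseudoconvex open set $\Omega\subset E$, every Banach
space $Z$ and every $q\geq1$.
\end{cor}

For Banach spaces $E$ this is the case of trivial bundles in the theorems of Lempert and Patyi \cite{Lvan,Pbun,Ppsh}.

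\begin{cor}
Let $M$ be a compact smooth manifold and $\mathcal{X}$ a connected Stein manifold. Then the complex Fr\'echet manifold
$\mathcal{C}^{\infty}(M,\mathcal{X})$ satisfies $H^{q}(\mathcal{C}^{\infty}(M,\mathcal{X}),\OO^{Z})=0$ for all $Z$ and all $q\geq1$.
\end{cor}

\begin{proof}
Embed $\mathcal{X}$ in some $\C^{d}$. It is a holomorphic retract of a pseudoconvex open set $U\subset\C^{d}$ by the Docquier--Grauert theorem
\cite{DG}. If $\omega_{U}$ is an exhaustion of $U$, then $f\mapsto\max_{M}\omega_{U}\circ f$ shows that
$\mathcal{C}^{\infty}(M,U)\subset\mathcal{C}^{\infty}(M,\C^{d})$ is psh-complete. The manifold $\mathcal{C}^{\infty}(M,\mathcal{X})$ is a holomorphic retract of this set.
So its cohomology is a direct summand of $H^{q}(\mathcal{C}^{\infty}(M,U),\OO^{Z})=0$.
\end{proof}

Finally, we show that e) does not imply d) in general. The obstruction comes from quadratic forms. We use Grothendieck's inequality in the
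following form (see \cite{Pisier}). There is a constant $K_{G}$ such that, for every finite set $\Gamma$, every bilinear form $\mathfrak{b}$ on
$\ell^{\infty}(\Gamma)$ and all $h_{1},\dots,h_{d}\in\ell^{\infty}(\Gamma)$,
\[
\Bigl|\sum_{i}\mathfrak{b}(h_{i},h_{i})\Bigr|\leq K_{G}\|\mathfrak{b}\|\,\Bigl\|\sum_{i}|h_{i}|^{2}\Bigr\|_{\infty}.
\]

\begin{thm}\label{thm:counter}
There is a Fr\'echet--Schwartz space $E$ with $(DN)$ and a finite-dimensional decomposition such that $H^{1}(E,\OO)\neq0$.
\end{thm}

\begin{proof}
(i) For $d\in\N$ let $\Gamma_{d}$ be a finite $\frac12$-net in the Euclidean unit sphere of $\C^{d}$, and let $X_{d}:=\ell^{\infty}(\Gamma_{d})$. The coordinate
functions $h_{1},\dots,h_{d}\in X_{d}$ satisfy $\sum_{i}|h_{i}|^{2}=1$ and $\|\sum_{i}c_{i}h_{i}\|_{\infty}\geq|c|/2$ for $c\in\C^{d}$. Let $\delta_{d}(x)$ be the
distance of $x\in X_{d}$ from their span. Extend the coefficient functionals $c_{i}$ from this span to $X_{d}$ with norm at most $2$. Comparing $x$
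with a nearest point of the span, we get
\[
\Bigl(\sum_{i}|c_{i}(x)|^{2}\Bigr)^{1/2}\leq4\|x\|_{\infty}+2\sqrt{d}\,\delta_{d}(x).
\]
Hence the quadratic form $b_{d}:=\sum_{i}c_{i}^{2}$ satisfies
\[
b_{d}(h_{i})=1\quad\text{and}\quad|b_{d}(x)|\leq36\max\bigl(\|x\|_{\infty},\sqrt{d}\,\delta_{d}(x)\bigr)^{2}.
\]

(ii) Put $\lambda_{n,d}:=2n\log(d+2)$. Let $L$ be the Fr\'echet space of all families $x=(x_{n,d})_{n,d\in\N}$ with $x_{n,d}\in X_{d}$ such that
\[
\|x\|_{t}:=\sum_{n,d}\lambda_{n,d}^{t}\max\bigl(\|x_{n,d}\|_{\infty},\,d^{t/n}\delta_{d}(x_{n,d})\bigr)<\infty,\quad t\in\N_{0}.
\]
The blocks form a finite-dimensional decomposition, and $L$ is a Schwartz space because $\lambda_{n,d}\to\infty$ as $n+d\to\infty$. The
Cauchy--Schwarz inequality gives $\|x\|_{t}^{2}\leq\|x\|_{0}\|x\|_{2t}$, so $L$ has $(DN)$. The space $E:=\C\times L$ has the same properties.

(iii) The quadratic forms $q_{n}(x):=\sum_{d}b_{d}(x_{n,d})$ satisfy $|q_{n}(x)|\leq36\|x\|_{n}^{2}$. Suppose that $H^{1}(E,\OO)=0$, and let $p$ be given by
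Lemma \ref{lem:interpolation} with $\ell=2$. Fix $n>2p$ and the corresponding $k$ and $C$. For $d\in\N$ put $\lambda:=\lambda_{n,d}$, and decompose
$q_{n}=q'+q''$ with $r:=2C\lambda^{2k}$. We restrict these forms to the block $(n,d)$. There $\|h_{i}\|_{k}\leq\lambda^{k}$, so $|q''(h_{i})|\leq1/2$ and
\[
\Bigl|\sum_{i}q'(h_{i})\Bigr|\geq\frac{d}{2}.
\]
On the other hand, $\|x\|_{p}\leq\lambda^{p}d^{p/n}\|x\|_{\infty}$ on this block. So the symmetric bilinear form of $q'$ has norm at most
$2Cr\lambda^{2p}d^{2p/n}$ on $X_{d}$. Grothendieck's inequality yields
\[
\frac{d}{2}\leq4K_{G}C^{2}\bigl(2n\log(d+2)\bigr)^{2k+2p}d^{2p/n}.
\]
This is false for large $d$ because $2p/n<1$.
\end{proof}

Our results do not answer the following questions.

\begin{prob}
Let $E$ be a Fr\'echet space with the BAP.
\begin{enumerate}
\item[(i)] If $E$ has $\DNo$ but is not tame, does the higher cohomology vanish on every pseudoconvex open set?
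\item[(ii)] Does Theorem \ref{thm:vanishing} hold for non-trivial holomorphic Banach vector bundles?
\item[(iii)] Does the scalar condition $H^{1}(E,\OO)=0$ always imply $\DNo$?
\end{enumerate}
\end{prob}

\end{document}
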